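\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Optimality of Tape Merge\\ for Lists of Similar Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tape merge combines sorted lists of sizes $m$ and $n$ with at most $m+n-1$
comparisons. Li, Sun and Zhang proved that this is optimal in the worst case for
$m\le n\le\frac{38}{25}m$. Their proof is a six-part induction that starts from
a large computer-generated table. We give a short, self-contained proof that
can be checked entirely by hand. It covers the larger range
$m\le n\le(23m+17)/15$. The argument uses Knuth's splitting adversary, guided by
one linear weight function and nine explicit thresholds.
\end{abstract}

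\section{Introduction}

Let $A$ and $B$ be the sorted lists
\[
a_1<a_2<\cdots<a_m\qquad\text{and}\qquad b_1<b_2<\cdots<b_n,
\]
with all $m+n$ elements different. To merge them is to find the order of their
union by comparing elements of $A$ with elements of $B$. Write $M(m,n)$ for the
worst-case number of comparisons of the best deterministic merging algorithm.

\emph{Tape merge} keeps comparing the first elements of the two lists and
removing the smaller one, so $M(m,n)\le m+n-1$. The question is how unequal the
lists can be before some other algorithm does better. As in~\cite{lsz}, let
$\alpha(m)$ be the largest $n\ge m$ with $M(m,n)=m+n-1$.

Graham and Karp showed that tape merge is optimal for $n=m$
(see~\cite{knuth}). Stockmeyer and Yao~\cite{sy}, Murphy and Paull~\cite{mp}
and Christen~\cite{christen} extended this to
$m\le n\le\lfloor\frac32m\rfloor+1$. Li, Sun and Zhang~\cite{lsz} went past the
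ratio $3/2$ by proving optimality for $m\le n\le\frac{38}{25}m$. We know of no
other proof of their theorem.

\subsection{Our Results}

We reprove the theorem of Li, Sun and Zhang in a slightly stronger form.

\begin{theorem}\label{thm:main}
If $1\le m\le n\le(23m+17)/15$, then $M(m,n)=m+n-1$. In particular, this holds
whenever $1\le m\le n\le\frac{38}{25}m$.
\end{theorem}

The proof in~\cite{lsz} shows that, with two exceptions, six of Knuth's
adversary functions increase by at least $63$ when $(25,38)$ is added to
$(m,n)$. All cases with $m,n\le50$ are read from a computed table, and separate
monotonicity lemmas complete the argument. We instead describe an explicit
family of positions that the adversary never has to leave. This takes a single
induction, with no computed values and no monotonicity lemmas.

\subsection{Related work}

The adversary that splits a merging problem into two constrained subproblems is
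due to Knuth~\cite[Section~5.3.2]{knuth}, and Lemma~\ref{lem:split} is a case of
his method. Lemma~\ref{lem:alt} is the argument of Graham and Karp. The plan of
proving explicit bounds for several constrained problems in one induction
follows the proof of Stockmeyer and Yao~\cite{sy} for the ratio $3/2$. What is
new here is the family in Definition~\ref{def:good}, which lets such an
induction close at a ratio above $3/2$.

In the other direction, Li, Sun and Zhang also show that $\alpha(m)\le2m-3$ for
$m\ge7$, and that Knuth's adversary cannot prove tape merge optimal when
$n\ge9\lceil m/5\rceil$. We neither use nor reprove these results.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} defines the constrained problems and their splits.
Section~\ref{sec:ineq} proves four short lemmas, and Section~\ref{sec:lower}
proves Theorem~\ref{thm:main}. Section~\ref{sec:end} closes with a question.

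\section{Preliminaries}\label{sec:pre}

A \emph{problem} is a tuple $P=(m,n,\lambda,\rho)$ of nonnegative integers with
$\lambda,\rho\in\{0,1\}$ such that, writing $k=\lambda+\rho$,
\begin{equation}\label{eq:legal}
m+n\ge1\qquad\text{and}\qquad n\ge m+k-1 .
\end{equation}
It is a merging game on lists of sizes $m$ and $n$, in which an adversary
answers the comparisons. The answers must be consistent with an \emph{allowed}
order, that is, a merged order that begins with $b_1$ if $\lambda=1$ and ends
with $b_n$ if $\rho=1$. Such an order exists by~\eqref{eq:legal}.

These $k$ constraints bind only the adversary, and the algorithm may not use
them as evidence. The game ends when the answers and the orders of $A$ and $B$
determine the merged order. Equivalently, \emph{every $a\in A$ and $b\in B$ that
are adjacent in the merged order have been compared}, since an uncompared
adjacent pair could be exchanged.

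Let $V(P)$ be the largest number of comparisons that the adversary can force.
The \emph{loss} of $P$ is
\[
\ell(P)=m+n-1-V(P).
\]
Tape merge is optimal on $(m,n)$ if $\ell(m,n,0,0)\le0$. Reversing both lists
exchanges $\lambda$ and $\rho$ and preserves the loss. This is the only symmetry
we use.

The adversary can split $P$ at $(p,q)$ in two ways. In both, the left part
consists of $a_1,\dots,a_p$ and $b_1,\dots,b_q$. In a \emph{simple} split the
right part consists of the other elements. In a \emph{complex} split it also
contains $b_q$, which must come last in the left part and first in the right
part.
\[
\begin{array}{l|ll}
 &\text{left part}&\text{right part}\\ \hline
\text{simple}&(p,\,q,\,\lambda,\,0)&(m-p,\,n-q,\,0,\,\rho)\\
\text{complex}&(p,\,q,\,\lambda,\,1)&(m-p,\,n-q+1,\,1,\,\rho)
\end{array}
\]
Both parts are required to satisfy~\eqref{eq:legal}. A split \emph{separates}
$a_i$ and $b_j$ if neither part contains both. Each part then has fewer elements
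than $P$.

\begin{definition}\label{def:good}
The \emph{weight} of $P$ is $w(m,n)=15n-23m$. The \emph{thresholds} $T(k,d)$ are
\[
\begin{array}{c|rrr}
 &k=0&k=1&k=2\\ \hline
d=0&17&7&-11\\
d=1&49&42&35\\
d=2&79&72&65
\end{array}
\]
For $d\in\{0,1,2\}$, a problem is \emph{$d$-light} if $n\le m+1$ or
$w(m,n)\le T(k,d)$. It is \emph{$d$-good} if it is $d$-light and
$n\le2m+1+d$.
\end{definition}

We will show that a $d$-good problem has loss at most $d$.

\section{Inequalities for the adversary}\label{sec:ineq}

The first two lemmas supply the base and the step of the induction.

\begin{lemma}\label{lem:alt}
Every problem satisfies $\ell(P)\le\max\{0,\,n-m-1\}$.
\end{lemma}

\begin{proof}
The adversary answers according to one fixed order. If $n\le m+1$, then
by~\eqref{eq:legal} some allowed order alternates between the lists, and it
forces $m+n-1$ comparisons. Otherwise the order
$b_1a_1b_2a_2\cdots b_ma_mb_{m+1}\cdots b_n$ is allowed and forces $2m$
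comparisons.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that the first comparison is between $a_i$ and $b_j$, and that a split
with parts $P_1,P_2$ separates them. Then the adversary can force a total of at
least $m+n-1-c$ comparisons, where
\[
c=\begin{cases}
\ell(P_1)+\ell(P_2)&\text{for a simple split,}\\
\ell(P_1)+\ell(P_2)-1&\text{for a complex split.}
\end{cases}
\]
We call $c$ the \emph{cost} of the split.
\end{lemma}

\begin{proof}
The adversary plays optimally within each part, and answers all other
comparisons by putting the left part first. This is consistent, because allowed
orders of $P_1$ and $P_2$ join to give an allowed order of $P$. Each part is an
interval of that order, so the game cannot end before the games on both parts
have ended. No comparison lies in both parts, and the first lies in neither.
Hence at least $1+V(P_1)+V(P_2)$ comparisons are made. The sizes of the parts
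add up to $m+n$ for a simple split and to $m+n+1$ for a complex split, which
gives the formula.
\end{proof}

The other two lemmas are arithmetic. Observe that $T(k,d)\le19+30d-7k$, with
equality for $d\ge1$. So a $d$-light problem with $n\ge m+2$ satisfies
\begin{equation}\label{eq:size}
7(m+k)+15(n-2m)\le19+30d .
\end{equation}

\begin{lemma}\label{lem:good}
If a problem is $d$-light but not $d$-good, then either $d=1$ and $m+k=0$, or
$d=2$ and $m+k\le2$.
\end{lemma}

\begin{proof}
Here $n-2m\ge d+2$, so~\eqref{eq:size} gives $7(m+k)\le15d-11$.
\end{proof}

Next we describe the adversary's usual move, which gives the left part as many
elements of $B$ as its threshold permits. Fix $P$ and an index $1\le i\le m$.
Put $i'=m+1-i$ and
\[
u_e(p)=\max\Bigl\{p+1,\ \Bigl\lfloor\frac{23p+T(\lambda,e)}{15}\Bigr\rfloor\Bigr\},
\qquad
q_e(p)=\min\{u_e(p),\ n-i'\}.
\]

\begin{lemma}\label{lem:cut}
Let $P$ be $d$-light with $n\ge m+2$, let $p\in\{i-1,i\}$, and let
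$0\le e\le d$. In the simple split at $(p,q_e(p))$, the left part is an
$e$-light problem and the right part is a $(d-e)$-light problem.
\end{lemma}

\begin{proof}
First we check that
\begin{equation}\label{eq:window}
T(\lambda,e)+T(\rho,d-e)\ge T(k,d)+14 .
\end{equation}
For $d=0$ this reads $34\ge31$, $24\ge21$ or $14\ge3$. For $d\ge1$, one term on
the left has the value given by the linear formula above, and the other falls
short of that formula by at most $5$. Their sum is therefore at least
$33+30d-7k=T(k,d)+14$.

Put $q=q_e(p)$. Since $n-i'\ge i+1$, we have $q\ge p+1$. Also
$n-q\ge i'\ge\max\{1,m-p\}$. So both parts satisfy~\eqref{eq:legal}. The left
part is $e$-light because $q\le u_e(p)$. If $q=n-i'$, the right part is
$(d-e)$-light because $n-q\le(m-p)+1$. Otherwise $q=u_e(p)$, so
$w(p,q)\ge T(\lambda,e)-14$. By~\eqref{eq:window}, the right part then has
weight
\[
w(m,n)-w(p,q)\le T(k,d)-T(\lambda,e)+14\le T(\rho,d-e).\qedhere
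\]
\end{proof}

\section{Lower bounds for $\alpha(m)$}\label{sec:lower}

Theorem~\ref{thm:main} is the case $k=d=0$ of the following statement.

\begin{theorem}\label{thm:key}
For $d\in\{0,1,2\}$, every $d$-good problem $P$ has $\ell(P)\le d$.
\end{theorem}

\begin{proof}
We use induction on $m+n$, for the three values of $d$ together. By
Lemma~\ref{lem:alt} we may assume $n\ge m+2+d$. Since $P$ is $d$-good, it
follows that $m\ge1$ and $w(m,n)\le T(k,d)$.

Let the first comparison be between $a_i$ and $b_j$. By Lemma~\ref{lem:split},
it suffices to separate them by a split of cost at most $d$. Put $i'=m+1-i$ and
$j'=n+1-j$, so that reversal exchanges $(i,j,\lambda)$ with $(i',j',\rho)$.

\medskip
\noindent\emph{\textbf{Part (a): $d=0$.}}
Recall from Lemma~\ref{lem:good} that all $0$-light problems are $0$-good.

Suppose that $j\le u_0(i-1)$ and $j'>i'$. The second condition says that
$j\le n-i'$, so $j\le q_0(i-1)$. The simple split at $(i-1,q_0(i-1))$ then
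separates $a_i$ and $b_j$. Its cost is at most $0$, by Lemma~\ref{lem:cut} and
induction.

This covers every comparison with $j\le i$, because $u_0(i-1)\ge i$ and
$(j-i)+(j'-i')=n-m\ge2$. Applying the same argument to the reversed lists, we
are left with the case
\begin{gather*}
j>i,\qquad L:=w(i-1,j)>T(\lambda,0),\\
j'>i',\qquad R:=w(i'-1,j')>T(\rho,0).
\end{gather*}
Note that
\begin{equation}\label{eq:LR}
L+R=w(m,n)+38\le T(k,0)+38 .
\end{equation}

Now consider the complex split at $(i-1,j+1)$, which separates $a_i$ and $b_j$.
Its parts are
\[
P_1=(i-1,\,j+1,\,\lambda,\,1)\qquad\text{and}\qquad P_2=(i',\,j'-1,\,1,\,\rho).
\]
The first is a problem of weight $L+15$. The second has weight
\[
w(m,n)-L\le T(k,0)-T(\lambda,0)-1\le T(1+\rho,0),
\]
because the middle expression is $-1$ if $\rho=0$, and is $-11$ or $-19$ if
$\rho=1$.

Call the right end \emph{blocked} if $\rho=1$ and $j'=i'+1$, and the left end
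\emph{blocked} if $\lambda=1$ and $j=i+1$. If the right end is not blocked, then
$P_2$ satisfies~\eqref{eq:legal}, and $\ell(P_2)\le0$ by induction. It is
therefore enough to arrange, reversing the lists if necessary, that the right
end is not blocked and $\ell(P_1)\le1$. The cost is then at most $1+0-1=0$.

\smallskip
\emph{(i) Neither end is blocked.}
By~\eqref{eq:LR} we have $L+R\le55-7k$, so $L\le27-7\lambda$ or
$R\le27-7\rho$. By symmetry assume the former. Then $P_1$ has weight at most
$42-7\lambda=T(\lambda+1,1)$. Since $P_1$ has a constraint, it is $1$-good by
Lemma~\ref{lem:good}, and induction applies.

\smallskip
\emph{(ii) Some end is blocked.}
By symmetry assume it is the left end. Then $L=38-8i>7$, so $i\le3$ and
$L\ge14$. If the right end were blocked too, we would have $L+R\ge28$,
whereas~\eqref{eq:LR} with $k=2$ gives $L+R\le27$. So the right end is not
blocked. Also, \eqref{eq:LR} gives
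\[
L<T(1+\rho,0)+38-T(\rho,0)\le28,
\]
so $i\ne1$. Thus $P_1$ is $(2,5,1,1)$ or $(1,4,1,1)$. The former has weight $29$
and is $1$-good, so induction applies. In the latter, we may assume by symmetry
that $a_1$ is first compared with $b_1$ or $b_2$. The order $b_1b_2b_3a_1b_4$
then forces two more comparisons, so again $\ell(P_1)\le1$.

\medskip
\noindent\emph{\textbf{Part (b): $d\in\{1,2\}$.}}
By symmetry assume $i+\lambda\le i'+\rho$.

\smallskip
\emph{(i) $j\le q_0(i-1)$ or $j>q_0(i)$.}
Take $p=i-1$ in the first case and $p=i$ in the second, and put $q=q_0(p)$. The
simple split at $(p,q)$ separates $a_i$ and $b_j$. By Lemmas~\ref{lem:good}
and~\ref{lem:cut}, its left part is $0$-good and its right part is $d$-light. If
the right part is $d$-good, the cost is at most $d$ by induction.

Suppose it is not, so that $n-q\ge2(m-p)+2+d$. Then $n-q>i'$, and hence
\begin{equation}\label{eq:one}
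u_0(p)=q\le n-2(m-p)-2-d\le2p-1 .
\end{equation}
Lemma~\ref{lem:good}, applied to the right part, gives $m-p+\rho\le2$. Therefore
\begin{equation}\label{eq:two}
p+\lambda\le i+\lambda\le i'+\rho\le m-p+\rho+1\le3 .
\end{equation}
The sequence $u_0(0),u_0(1),\dots$ begins $1,2,4,5$ if $\lambda=0$, and $1,2,3$
if $\lambda=1$. So $u_0(p)\ge2p$ when $p+\lambda\le2$, and $u_0(p)=2p-1$ when
$p+\lambda=3$. Equality must therefore hold throughout~\eqref{eq:one}
and~\eqref{eq:two}, which gives $n=2m+1+d$ and $m+k=5$. But
then~\eqref{eq:size} says $15d\ge31$, a contradiction.

\smallskip
\emph{(ii) $q_0(i-1)<j\le q_0(i)$ and $i+\lambda\ge2$.}
We have
\[
u_1(i-1)=\lfloor(23i+26-7\lambda)/15\rfloor\ge u_0(i),
\]
so $q_1(i-1)\ge q_0(i)\ge j$. Thus the simple split at $(i-1,q_1(i-1))$
separates $a_i$ and $b_j$. By Lemma~\ref{lem:cut}, its parts are $1$-light and
$(d-1)$-light. Since $i-1+\lambda\ge1$ and $i'\ge1$, Lemma~\ref{lem:good} shows
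that they are $1$-good and $(d-1)$-good. By induction the cost is at most $d$.

\smallskip
\emph{(iii) $q_0(i-1)<j\le q_0(i)$, $i=1$ and $\lambda=0$.}
Here $q_0(0)=1$ and $q_0(1)=2$, so the comparison is between $a_1$ and $b_2$.
Both of the following splits separate these two elements.

If $d=1$ and $n\le2m+1$, use the complex split at $(1,1)$. Its left part
$(1,1,0,1)$ is $0$-good. Its right part $(m-1,n,1,\rho)$ is $2$-good, because
$n\le2(m-1)+3$ and its weight is at most $T(k,1)+23=T(k+1,2)$. By induction the
cost is at most $0+2-1=1$.

Otherwise use the simple split at $(0,2)$. Its left part has loss $1$, and its
right part $(m,n-2,0,\rho)$ has weight $w(m,n)-30$. If $d=2$, this weight is at
most $T(k,2)-30=T(k,1)$. If $d=1$, then $n=2m+2$ and~\eqref{eq:size} gives
$m+k\le2$, so the weight is $7m\le14-7k\le T(k,0)$. In both cases $n-2\le2m+d$,
so the right part is $(d-1)$-good. By induction the cost is at most $d$.
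\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $1\le m\le n\le(23m+17)/15$, then the problem $(m,n,0,0)$ has weight at most
$17$. It is $0$-light, and hence $0$-good by Lemma~\ref{lem:good}.
Theorem~\ref{thm:key} gives $M(m,n)\ge m+n-1$, and tape merge attains this
bound. The second statement follows from $\frac{38}{25}<\frac{23}{15}$.
\end{proof}

\section{Conclusion}\label{sec:end}

We have shown that tape merge is optimal for $m\le n\le(23m+17)/15$, so that
$\alpha(m)\ge\lfloor(23m+17)/15\rfloor$. The adversary shares only elements of
$B$ between subproblems, and it needs only subproblems whose loss is at most
two. It would be interesting to know how close to the limit $9/5$
of~\cite{lsz} an explicit family of this kind can come, if larger losses are
admitted and elements of $A$ may be shared as well.

\end{document}
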